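\documentclass[12pt,reqno]{amsproc}
\usepackage{amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathcal Z}
\newcommand{\dt}{\delta_{top}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\begin{document}

\centerline{\Large\bf The Values of Topological Free Entropy Dimension}
\vspace{0.4cm}
\centerline{\Large\bf in Unital C$^*$-algebras}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract: } We describe the set of values that Voiculescu's topological free entropy dimension takes on the self-adjoint generating tuples of an arbitrary finitely generated unital MF algebra. It is either the single point $1-\frac1d$, where $d$ is the dimension of the quotient by the MF-ideal, or a half-line contained in $[1,\infty)$. Thus the dimension is independent of the generators exactly when it never exceeds $1$. For the free group $F_p$, $p\ge2$, the set is $[p,\infty)$ in the full C$^*$-algebra and $[1,\infty)$ in the reduced one. Adjoining $m$ elements to the standard generators gives exactly the values in $[p,p+m]$. We also show that the dimension can exceed the free dimension capacity by any amount.

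\vspace{0.2cm}\noindent{\bf Keywords:} Topological free entropy dimension, MF algebra, generators

\vspace{0.2cm}\noindent{\bf Mathematics Subject Classification:} Primary 46L54, Secondary 46L05

\section{Introduction}

Voiculescu's free entropy dimension $\delta_0$ measures the size of the sets of matrices that approximate a tuple of operators in moments \cite{V3}. In \cite{Voi} he replaced moments by norms and obtained the topological free entropy dimension $\dt$ of a self-adjoint tuple in a unital C$^*$-algebra. He showed that it equals $p$ for $p$ free semicircular elements and for the universal $p$-tuple of self-adjoint contractions.

Hadwin and Shen \cite{HS} proved that $\dt(x)=1-\frac1n$ for one self-adjoint element with $n$ points in its spectrum. For an infinite dimensional simple MF algebra with a unique trace they obtained $1\le\dt\le\kappa\delta$, where $\kappa\delta$ is the free dimension capacity. They deduced that $\dt=1$ for all generators of irrational rotation algebras, UHF algebras and $C^*_r(F_2)\otimes_{min}C_r^*(F_2)$. The bound $\dt\le1$ was extended to nuclear algebras in \cite{HLS}. Hadwin, Li, Li and Shen \cite{HLLS} introduced the MF-ideal $\mathcal J_{MF}$ and proved that $\dt=1-\frac1d$ if $d=\dim\A/\mathcal J_{MF}$ is finite. They also proved that $\dt\ge1$ if $\A$ has no finite dimensional irreducible representations or has infinitely many.

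A main question of the subject is whether $\dt$ depends on the generators (see \cite{Li}). Recently Elliott, Li and Niu \cite{ELN} proved that the infimum of $\dt$ over single generators is $1$ for MF algebras with strict comparison that contain the Jiang--Su algebra $\Z$ unitally. So it does depend on the generators in $C^*_r(F_p)$. On the von Neumann algebra side, the isomorphism of the free group factors \cite{OA} shows that $\delta_0$ takes every integer value $\ge2$ on generators of $L(F_2)$.

In this paper we treat every finitely generated unital MF algebra $\A$. Let $\D(\A)$ be the set of values of $\dt$ on its finite self-adjoint generating tuples. Our main result (see Theorem \ref{main}) is that
\[
\D(\A)=\Big\{1-\frac1d\Big\},\qquad\text{or}\qquad
(\alpha,\infty)\subseteq\D(\A)\subseteq[\alpha,\infty)\ \text{ for some }\alpha\ge1 .
\]
Thus the formula of Hadwin and Shen, with $d$ in place of $n$, gives the answer in every algebra where $\dt$ is independent of the generators. In every other algebra $\dt$ is unbounded. The key step is that a tuple of dimension greater than $1$ can be enlarged, inside the C$^*$-algebra it generates, to a tuple of any prescribed larger dimension (see Theorem \ref{enlarge}). The same is true for $\delta_0$ (see Theorem \ref{tracial}).

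For the algebras considered in \cite{ELN} we show that the value $1$ is attained, by a generating triple (see Theorem \ref{one}). For $p\ge2$ we then obtain
\[
\D(C^*(F_p))=[p,\infty),\qquad \D(C_r^*(F_p))=[1,\infty).
\]
In these algebras, and in Voiculescu's two examples, we find the optimal effect of adjoining $m$ elements to the standard generators. The possible dimensions fill $[p,p+m]$, and the generic one is $p+m$ (see Theorems \ref{sharp} and \ref{values}). Finally, the inequality $\dt\le\kappa\delta$ of \cite{HS} is false without the assumption on traces (see Theorem \ref{capacity}).

The new generators are noncommutative analogues of Weierstrass functions: lacunary sums built from long words, which magnify small differences between microstates. Several of the ideas have predecessors. Jung \cite{J3} used derivatives of polynomials to bound covering numbers from above. The martingale attached to a harmonic cocycle is a standard tool in group theory (see for example \cite{NP}). Long words whose derivatives have asymptotically Catalan moments are used in \cite{OA} to construct automorphisms, and Lemma \ref{catalan} is a rank two version of that count. Lemma \ref{smallball} proceeds one scale at a time in the spirit of \cite{HoSh}, and Proposition \ref{brouwer} is modelled on lower bounds for mean dimension \cite{LW}.

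Two questions are not settled here. We do not know whether the half-line is always closed. Nor do we know whether the half-line occurs whenever the topological orbit dimension of \cite{HLS} is infinite.

Section 2 fixes the notation, and Section 3 contains two technical lemmas. In Section 4 we study enlargements of a generating tuple. Section 5 contains the main theorem and the results on the left endpoint. Free groups and free semicircular families are treated in Section 6, and the free dimension capacity in Section 7.

\section{Definitions and preliminaries}

\subsection{Covering numbers in matrix algebras}
Let $M_k$ be the algebra of complex $k\times k$ matrices, $\tau_k$ its normalized trace, $M_k^{sa}$ its self-adjoint part and $U(k)$ its unitary group. For a tuple $a$, put $\|a\|=\max_i\|a_i\|$ and $\|a\|_2=(\sum_i\tau_k(a_i^*a_i))^{1/2}$. Let $\nu_\infty(\Sigma,\omega)$ and $\nu_2(\Sigma,\omega)$ be the least numbers of closed balls of radius $\omega$, in these two norms, that cover $\Sigma$. Requiring the centers to lie in $\Sigma$ changes $\omega$ by at most a factor $2$ and does not affect any dimension.

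The letter $C$ denotes constants independent of $k$ and $\omega$. We use the following standard facts; for (C2) and (C3) see \cite{Sz} and \cite[Sections 3 and 5.1]{HS}.
\begin{enumerate}
\item[(C1)] In a real normed space of dimension $N$, the least number of balls of radius $\omega$ covering a ball of radius $\lambda\omega$, $\lambda\ge1$, lies between $\lambda^N$ and $(3\lambda)^N$.
\item[(C2)] For $\Sigma\subseteq(M_k^{sa})^m$, $\nu_2(\Sigma,\sqrt m\,\omega)\le\nu_\infty(\Sigma,\omega)\le C^{mk^2}\nu_2(\Sigma,\omega)$.
\item[(C3)] A $\|\cdot\|_2$-ball of radius $\omega$ meets $U(k)$ in a set of Haar measure at most $(C\omega)^{k^2}$. Also $\nu_\infty(U(k),\omega)\le(C/\omega)^{k^2}$ for $\omega\le1$.
\item[(C4)] For $b,b'\in M_k^{sa}$ there is a probability measure $\mu$ on the product of their spectra with $\|f(b)-f(b')\|_2^2=\int|f(s)-f(t)|^2d\mu(s,t)$ for all functions $f$.
\end{enumerate}

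\subsection{Norm-microstates}\label{micro}
Throughout, $\A$ is a unital MF algebra generated by a self-adjoint tuple $x=(x_1,\dots,x_n)$. Scaling does not change $\dt$, so we assume $\|x\|<1$. Enumerate the noncommutative polynomials with rational complex coefficients as $P_1,P_2,\dots$, and put
\[
\Gamma_r(k)=\Big\{a\in(M_k^{sa})^n:\ \|a\|\le1,\ \big|\|P_j(a)\|-\|P_j(x)\|\big|\le\tfrac1r\ \text{ for }j\le r\Big\}.
\]
The MF property means that, for each $r$, this set is nonempty for infinitely many $k$.

Suppose $\|a\|\le1$ and only $\|P_j(a)\|\le\|P_j(x)\|+\frac1r$ for $j\le r$. Then $a\oplus c\in\Gamma_r(k+k_0)$ for any fixed $c\in\Gamma_r(k_0)$. So, as observed in \cite{Voi}, such \emph{semi-microstates} may be used in lower bounds for covering numbers. Microstates of a quotient of $\A$ and finite dimensional representations of $\A$ give semi-microstates.

\subsection{Topological free entropy dimension}
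Let $\mathcal C_n$ be the universal unital C$^*$-algebra generated by a tuple $X$ of $n$ self-adjoint contractions. A self-adjoint tuple $y$ in $\mathcal C_n$ can be evaluated at any such tuple, in particular at $x$ and at $a\in\Gamma_r(k)$. Every self-adjoint tuple in $\A$ has the form $y(x)$. Define
\[
E(y;\omega)=\inf_r\limsup_{k\to\infty}\frac{\log\nu_\infty\big(y(\Gamma_r(k)),\omega\big)}{k^2},
\qquad \delta(y)=\limsup_{\omega\to0^+}\frac{E(y;\omega)}{|\log\omega|}.
\]
By polynomial approximation, the microstates of $(y(x),x)$ are, with arbitrary precision, the tuples $(y(a),a)$ with $a\in\Gamma_r(k)$ and $r$ large. Hence $\delta(y)$ is the dimension $\dt(y(x):x)$ of $y(x)$ in the presence of $x$, as defined in \cite{HS}. It is at most $\dt(y(x))$. Equality holds if $y(x)$ generates $\A$, because good microstates of $y(x)$ then extend to microstates of $(y(x),x)$. In particular
\[
\delta(X)=\dt(x),\qquad\delta(X,y)=\dt(x,y(x)).
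\]
Since $\delta(y)$ depends only on $y(x)$, we also use the symbol $\delta$ for tuples in $\A$.

\begin{lemma}\label{basic}
Let $y$ be a self-adjoint $m$-tuple in $\mathcal C_n$.
\begin{enumerate}
\item For $\lambda\ge1$, $\ 0\le E(y;\omega)\le E(y;\omega/\lambda)\le E(y;\omega)+m\log3\lambda$.
\item If $\|y-y'\|\le\omega$, or if $\|y(x)-y'(x)\|<\omega$, then $|E(y;\omega)-E(y';\omega)|\le m\log6$.
\item If $P$ is a tuple of self-adjoint polynomials that is $\Lambda$-Lipschitz on the ball of radius $\|y\|$, $\Lambda\ge1$, then $E(P(y);\omega)\le E(y;\omega)+m\log6\Lambda$.
\item $\delta(y)\le m$, and $\delta(y)\le\delta(y,z)\le\delta(y)+\delta(z)$ for every tuple $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from (C1). In (2) we have $\|y(a)-y'(a)\|\le\omega$ on $\Gamma_r(k)$ for large $r$, so $E(y';2\omega)\le E(y;\omega)$. Now use (1) and symmetry. In (3) we have $E(P(y);\omega)\le E(y;\omega/2\Lambda)$. Part (4) follows from (1) by projecting covers and taking products of covers.
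\end{proof}

\subsection{MF-traces}
A tracial state $\tau$ on $\A$ is an \emph{MF-trace} \cite{HLLS} if there are $k_r\to\infty$ and $a^{(r)}\in\Gamma_r(k_r)$ with $\tau(y(x))=\lim_r\tau_{k_r}(y(a^{(r)}))$ for all $y\in\mathcal C_n$. Equivalently, $\tau$ is the limit of the traces $\tau_{k_r}$ under some unital $*$-homomorphism $\A\to\prod M_{k_r}/\bigoplus M_{k_r}$. To see this, add one microstate to a large multiple of each approximate representation. In particular finite dimensional traces are MF-traces. Put
\[
\mathcal J_{MF}=\{b\in\A:\tau(b^*b)=0\text{ for all MF-traces }\tau\},\qquad d=\dim\A/\mathcal J_{MF},
\]
with the convention $\frac1\infty=0$.

\section{Some technical lemmas}

\subsection{Cocycles on long words}
Let $\rho$ be an orthogonal representation of $F_n=\langle g_1,\dots,g_n\rangle$ on a real Hilbert space $\mathcal H$ of finite dimension $N$. Each $H=(H_1,\dots,H_n)\in\mathcal H^n$ determines a cocycle by $H(g_j)=H_j$ and $H(ww')=H(w)+\rho(w)H(w')$.

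\begin{lemma}\label{cocycle}
Let $0<\epsilon\le1$, $m\ge20n^3/\epsilon$ and $L\ge1$. There are words $w_1,\dots,w_m$ of length at most $L$ such that, for the map
\[
J:\mathcal H^n\to\mathcal H^m,\qquad JH=(H(w_1),\dots,H(w_m)),
\]
the operator $J^*J$ has at most $(1+\epsilon)N$ eigenvalues smaller than $L$.
\end{lemma}
\begin{proof}
Let $S=\{g_j^{\pm1}\}$ and $V=\{H:\sum_{s\in S}H(s)=0\}$. Then $V$ has codimension at most $N$, and $v=\dim V\le nN$. Let $s_1,s_2,\dots$ be independent and uniform on $S$. Define operators from $V$ to $\mathcal H$ by
\[
T_jH=H(s_1\cdots s_j),\qquad D_jH=\rho(s_1\cdots s_{j-1})H(s_j).
\]
Then $T_j=T_{j-1}+D_j$ and $\|D_j\|\le1$. Given $s_1,\dots,s_{j-1}$, the mean of $D_j$ is $0$ and the mean of $D_j^*D_j$ is $I/n$.

Put $Q_j=T_j^*T_j$. Then $Q_j=Q_{j-1}+Z+Y$, where $Z=T_{j-1}^*D_j+D_j^*T_{j-1}$ has conditional mean zero and $Y=D_j^*D_j$. Hence $\mathbb EQ_j=jI/n$. Moreover
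\[
\Tr Q_{j-1}Y\le\Tr Q_{j-1},\qquad \Tr(Z+Y)^2\le2\Tr Z^2+2\Tr Y^2\le8\Tr Q_{j-1}+2v .
\]
Therefore $\mathbb E\Tr Q_j^2\le\mathbb E\Tr Q_{j-1}^2+10(j-1)v+2v$, which gives $\mathbb E\Tr Q_L^2\le5L^2v$.

Let $w_1,\dots,w_m$ be independent copies of $s_1\cdots s_L$, and let $\bar Q$ be the average of the corresponding operators $Q_L$. Then $\mathbb E\Tr(\bar Q-LI/n)^2\le5L^2v/m$. So for some choice of the words, $\bar Q$ has at most $20n^2v/m\le\epsilon N$ eigenvalues smaller than $L/2n$. On a subspace of $\mathcal H^n$ of codimension at most $(1+\epsilon)N$ we then have
\[
\|JH\|^2=m\langle\bar QH,H\rangle\ge\frac{mL}{2n}\|H\|^2\ge L\|H\|^2 .
\]
The min-max principle finishes the proof.
\end{proof}

\subsection{A local covering estimate}
For an $m$-tuple $w$ of words in $F_n$, let $z_w$ be the $2m$-tuple of self-adjoint contractions in $\mathcal C_n$ formed by the real and imaginary parts of the unitaries $w_l(e^{iX_1},\dots,e^{iX_n})$.

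\begin{lemma}\label{local}
Let $0<\epsilon\le1$ and $m\ge20n^3/\epsilon$. There is $C=C(n,m)$ with the following property. For every $L\ge2$ and every $a\in(M_k^{sa})^n$ with $\|a\|\le1$, there is an $m$-tuple $w$ of words of length at most $L$ such that the set
\[
B=\{b\in(M_k^{sa})^n:\ \|b\|\le1,\ \|b-a\|\le L^{-2},\ \|z_w(b)-z_w(a)\|\le L^{-2}\}
\]
satisfies $\nu_\infty(B,L^{-5/2})\le C^{k^2}L^{(1+\epsilon)k^2/2}$.
\end{lemma}
\begin{proof}
Put $\eta=L^{-2}$ and $u_j=e^{ia_j}$. Choose $w$ by Lemma \ref{cocycle} for the representation $g_j\mapsto\Ad u_j$ on the skew-adjoint matrices, with the norm $\|\cdot\|_2$. Here $N=k^2$.

For $b\in B$ write $v_j=e^{ib_j}=e^{H_j}u_j$, with $H_j$ skew-adjoint and $\|H_j\|\le2\eta$. If $w_l=s_1\cdots s_q$, then
\[
w_l(v)w_l(u)^*=e^{K_1}\cdots e^{K_q},\qquad K_j=\Ad\big((s_1\cdots s_{j-1})(u)\big)H(s_j),
\]
and $\sum K_j=H(w_l)$. The second derivative of $t\mapsto e^{tK_1}\cdots e^{tK_q}$ has norm at most $(2L\eta)^2=4\eta$. Thus
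\[
\|w_l(v)w_l(u)^*-1-H(w_l)\|\le2\eta .
\]
Since $\|w_l(v)-w_l(u)\|\le2\eta$, we get $\|JH\|_2\le4\sqrt m\,\eta$.

Let $V_0$ be the spectral subspace of $J^*J$ for $[0,L)$, so $\dim V_0\le(1+\epsilon)k^2$. Then $H$ lies within $4\sqrt m\,\eta/\sqrt L$ of the ball of radius $2\sqrt n\,\eta$ in $V_0$. By (C1), the tuples $H$ that arise from $B$ are covered by $(6\sqrt{nL})^{(1+\epsilon)k^2}$ balls of $\|\cdot\|_2$-radius $5\sqrt m\,L^{-5/2}$. If $b,b'\in B$ correspond to $H,H'$, then (C4) gives
\[
\|b-b'\|_2\le2\|e^{ib}-e^{ib'}\|_2\le2\|H-H'\|_2 .
\]
The lemma now follows from (C1) and (C2).
\end{proof}

\section{Topological free entropy dimension of enlarged tuples}

For a self-adjoint $m$-tuple $y$ in $\mathcal C_n$ and $0<\omega<1$, put
\[
\varphi(y;\omega)=\frac{E((X,y);\omega)}{|\log\omega|},\qquad
\sigma_m(x)=\limsup_{\omega\to0^+}\ \sup_{\|y\|\le1}\varphi(y;\omega).
\]
In the definition of $\sigma_m(x)\le n+m$, the tuple $y$ may change with the scale.

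\subsection{Intermediate values}

\begin{proposition}\label{ivt}
The values of $\dt(x,y)$, for self-adjoint $m$-tuples $y$ in $\A$, form the interval $[\dt(x),\sigma_m(x)]$. The value $\sigma_m(x)$ is taken on a residual set of tuples.
\end{proposition}
\begin{proof}
Lemma \ref{basic} shows that all values lie in this interval, and $y=0$ gives the left endpoint. By Lemma \ref{basic}(2), with $C_0=(n+m)\log6$,
\begin{equation}\label{cont}
|\varphi(y;\omega)-\varphi(y';\omega)|\le C_0/|\log\omega|\qquad\text{if }\|y-y'\|\le\omega .
\end{equation}
We claim the following.
\begin{enumerate}
\item[($*$)] Given a polynomial tuple $p$, $\eta>0$ and $t<\sigma_m(x)$, there are arbitrarily small $\omega$ such that $\varphi(p+q;\omega)>t$ for some polynomial tuple $q$ with $\|q\|\le\eta$.
\end{enumerate}
Indeed, $(X,z)$ is obtained from $(X,p+\eta z)$ by a polynomial map that does not depend on $z$. So $\varphi(p+\eta z;\omega)\ge\varphi(z;\omega)-C/|\log\omega|$ uniformly for $\|z\|\le1$. By \eqref{cont} we may restrict $z$ to polynomials in the definition of $\sigma_m(x)$. This proves ($*$).

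Let $\delta(X)<t\le\sigma_m(x)$, and choose $t_j\uparrow t$ with $\delta(X)<t_j<t$. We construct polynomial tuples $y_j$ and scales $\omega_j<1$ such that
\begin{enumerate}
\item[(a)] $\varphi(y_j;\omega)\le t_j$ for $\omega\le\omega_j$;
\item[(b)] $\omega_{j+1}\le\omega_j/2$ and $\|y_{j+1}-y_j\|\le\omega_j/2$;
\item[(c)] $t_j<\sup\{\varphi(y_{j+1};\omega):\omega_{j+1}\le\omega\le\omega_j\}\le t_j+C_0/|\log\omega_j|$.
\end{enumerate}
Start with $y_1=0$ and $\omega_1$ small. Given $y_j$ and $\omega_j$, use ($*$) to find $q$ with $\|q\|\le\omega_j/2$ and $\varphi(y_j+q;\omega)>t_j$ for some $\omega\le\omega_j$. The polynomials $y_j+sq$, $0\le s\le1$, have a common Lipschitz constant. By Lemma \ref{basic}(3) there is $\omega_{j+1}\le\omega_j/2$ such that
\[
\varphi(y_j+sq;\omega)\le t_j\qquad\text{for }0\le s\le1,\ \omega\le\omega_{j+1}.
\]
Choose an integer $N$ with $\|q\|/N\le\omega_{j+1}$. Let $l\ge0$ be the least integer such that $\varphi(y_j+lq/N;\omega)>t_j$ for some $\omega\le\omega_j$. Then $1\le l\le N$, and we put $y_{j+1}=y_j+lq/N$. Conditions (a), (b) and the first inequality in (c) are clear. The second inequality follows from \eqref{cont} and the minimality of $l$.

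The limit $y=\lim y_j$ satisfies $\|y-y_{j+1}\|\le\omega_{j+1}$. By (c) and \eqref{cont}, the supremum of $\varphi(y;\cdot)$ over $[\omega_{j+1},\omega_j]$ tends to $t$. Hence $\delta(X,y)=t$.

For the last assertion, let $O_j$ be the union of the open balls with center $p(x)$ and radius $\omega<e^{-j}$, where $\varphi(p;\omega)>\sigma_m(x)-1/j$. By ($*$), $O_j$ is dense. By Lemma \ref{basic}(2), every $y\in\bigcap_jO_j$ has $\dt(x,y)=\sigma_m(x)$.
\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{amplify}
If $0<\epsilon\le1$ and $m\ge20n^3/\epsilon$, then
\[
\sigma_{2m}(x)\ge\dt(x)+\frac{\dt(x)-1-\epsilon}{4}.
\]
\end{proposition}
\begin{proof}
Fix $L\ge2$, and let $\mathcal W$ be the finite set of $m$-tuples of words of length at most $L$. For $w\in\mathcal W$, let $\Gamma^w$ be the set of $a\in\Gamma_r(k)$ for which $w$ satisfies the conclusion of Lemma \ref{local}. These sets cover $\Gamma_r(k)$.

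Consider a $\|\cdot\|$-ball of radius $L^{-2}/2$ that contains $(a,z_w(a))$ for some $a\in\Gamma^w$. Every $b\in\Gamma_r(k)$ with $(b,z_w(b))$ in this ball lies in the set $B$ of Lemma \ref{local}. Therefore
\[
\nu_\infty(\Gamma_r(k),L^{-5/2})\le C^{k^2}L^{(1+\epsilon)k^2/2}\sum_{w\in\mathcal W}\nu_\infty\big((X,z_w)(\Gamma_r(k)),L^{-2}/2\big).
\]
The set $\mathcal W$ does not depend on $k$ or $r$, and the covering numbers decrease with $r$. Hence
\[
E(X;L^{-5/2})\le\max_{w\in\mathcal W}E\big((X,z_w);L^{-2}/2\big)+\frac{1+\epsilon}2\log L+\log C .
\]
By monotonicity of $E$, the scales $L^{-5/2}$ suffice to compute $\delta(X)$. Dividing by $\log L$ and letting $L\to\infty$ gives $\frac52\delta(X)\le2\sigma_{2m}(x)+\frac{1+\epsilon}2$.
\end{proof}

\subsection{Tuples of dimension greater than one}

\begin{theorem}\label{enlarge}
Suppose $\dt(x)>1$. For every real $t\ge\dt(x)$ there is a finite self-adjoint tuple $y$ in $\A$ with $\dt(x,y)=t$.
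\end{theorem}
\begin{proof}
Take $\epsilon=\min\{1,(\dt(x)-1)/2\}$. Propositions \ref{ivt} and \ref{amplify} give a tuple $y$ with
\[
\dt(x,y)-1\ge\tfrac98(\dt(x)-1).
\]
Repeat this with $(x,y)$ in place of $x$. After finitely many steps we have a tuple $y'$ with $\dt(x,y')\ge t$. Now apply Proposition \ref{ivt} to $x$.
\end{proof}

\begin{theorem}\label{tracial}
Let $x$ be a self-adjoint tuple in a tracial von Neumann algebra with $\delta_0(x)>1$. For every real $t\ge\delta_0(x)$ there is a finite self-adjoint tuple $y$ in $C^*(1,x)$ with $\delta_0(x,y)=t$.
\end{theorem}
\begin{proof}
Assume $\|x\|<1$. Replace $\Gamma_r(k)$ by the set of tuples of self-adjoint contractions whose moments of degree at most $r$ are within $1/r$ of those of $x$. The tracial microstates of $(x,y(x))$ are, with arbitrary $\|\cdot\|_2$-precision, the tuples $(a,y(a))$. So Jung's covering formula for $\delta_0$ \cite{J1} and (C2) give $\delta(X,y)=\delta_0(x,y(x))$.

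The proof of Theorem \ref{enlarge} used only that the sets $\Gamma_r(k)$ lie in the unit ball, decrease with $r$ and are nonempty for infinitely many $k$. It used Lemma \ref{basic}(2) only for the norm of $\mathcal C_n$. It therefore applies unchanged.
\end{proof}

\section{Values of topological free entropy dimension in unital C$^*$-algebras}

\subsection{Lower bound in a unital C$^*$-algebra}
The first lemma is a form of the orbit estimate in \cite[Sections 3 and 5.3]{HS}. We write $\pi_\tau$ for the GNS representation of $\tau$.

\begin{lemma}\label{orbit}
Suppose $\tau$ is an MF-trace and $\pi_\tau(\A)''$ contains projections $p_1,\dots,p_N$ with sum $1$ and $\sum\tau(p_j)^2<\epsilon$. Then $\dt(x)\ge1-2\epsilon$.
\end{lemma}
\begin{proof}
Approximate $\sum jp_j$ by Kaplansky's theorem. This gives a self-adjoint polynomial $P$ such that the spectral measure $\mu$ of $P(x)$ satisfies $(\mu\times\mu)\{|s-t|\le\frac12\}<\epsilon$. Let $a^{(r)}\in\Gamma_r(k)$, $k=k_r$, realize $\tau$, and diagonalize $B=P(a^{(r)})$ with eigenvalues $\lambda_i$. For large $r$, the span $V$ of the matrix units $e_{ij}$ with $|\lambda_i-\lambda_j|\le\frac12$ has real dimension at most $2\epsilon k^2$.

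If $U$ is unitary and $\|UBU^*-B\|_2\le2\omega<1$, then $U$ is within $4\omega$ of the unit ball of $V$ in $\|\cdot\|_2$. By (C1) and (C3), these $U$ form a set of Haar measure at most $(3/\omega)^{2\epsilon k^2}(C\omega)^{k^2}$. By translation invariance, the reciprocal of this number is a lower bound for $\nu_2(\{UBU^*:U\in U(k)\},\omega)$. This orbit lies in $P(\Gamma_r(k))$. Thus $\delta(X)\ge\delta(P(X))\ge1-2\epsilon$.
\end{proof}

\begin{lemma}\label{subtract}
Let $\pi:\A\to M_l$ be an irreducible representation, $\tau'$ a tracial state and $0<t<1$. If $\tau=t\,\tau_l\circ\pi+(1-t)\tau'$ is an MF-trace, then so is $\tau'$.
\end{lemma}
\begin{proof}
Let $\Phi:\A\to\mathcal Q=\prod M_{k_r}/\bigoplus M_{k_r}$ realize $\tau$, with $k_r\to\infty$. Let $\mathcal N$ be the left ideal $\{b:\pi(b)e_{11}=0\}$. Put $c=\sum2^{-j}b_j^*b_j$, where $(b_j)$ is dense in the unit ball of $\mathcal N$.

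The spectral measure of $c$ under $\tau$ has mass at least $t/l$ at $0$. Lift $\Phi(c)$ to positive matrices $c_r$. Using their lowest eigenvectors, choose projections $q_r$ with $\|c_rq_r\|\to0$ and $\tau_{k_r}(q_r)\to t/l$. The resulting projection $q\in\mathcal Q$ satisfies $\Phi(c)q=0$, hence $\Phi(\mathcal N)q=0$.

Choose $v_j\in\A$ with $\pi(v_j)=e_{j1}$, and put $T_j=\Phi(v_j)q$. The elements $v_i^*v_j-\delta_{ij}1$ and $bv_j-\sum_i\pi(b)_{ij}v_i$ lie in $\mathcal N$, for every $b\in\A$. So
\[
T_i^*T_j=\delta_{ij}q,\qquad\Phi(b)T_j=\sum_i\pi(b)_{ij}T_i .
\]
Thus $P=\sum T_jT_j^*$ is a projection commuting with $\Phi(\A)$, and the limit trace of $\Phi(b)P$ is $t\,\tau_l(\pi(b))$. Lift $1-P$ to a sequence of projections. Then $b\mapsto\Phi(b)(1-P)$ is a unital $*$-homomorphism into the quotient built from the corresponding corners. Its normalized limit trace is $\tau'$.
\end{proof}

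\begin{proposition}\label{lower}
If $d=\infty$, then $\dt(x)\ge1$.
\end{proposition}
\begin{proof}
Suppose first that $\A$ has infinitely many inequivalent finite dimensional irreducible representations. Apply Lemma \ref{orbit} to the average of the traces of $N$ of them, and let $N\to\infty$.

Otherwise there are finitely many, possibly none. Since $d=\infty$, some MF-trace $\tau$ is not a convex combination of their traces. Decomposing $\pi_\tau(\A)''$ into its atomic and diffuse parts writes $\tau$ as a convex combination of those traces and a trace $\tau_0$ with diffuse GNS algebra. The weight of $\tau_0$ is positive. By repeated use of Lemma \ref{subtract}, $\tau_0$ is an MF-trace. Lemma \ref{orbit} applies to it for every $\epsilon>0$.
\end{proof}

\subsection{The set of values}

\begin{theorem}\label{main}
Let $\A$ be a finitely generated unital MF algebra, and let $d=\dim\A/\mathcal J_{MF}$. Exactly one of the following holds.
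\begin{enumerate}
\item Every finite self-adjoint generating tuple $x$ has $\dt(x)=1-\frac1d$.
\item $d=\infty$, and $\D(\A)$ is $[\alpha,\infty)$ or $(\alpha,\infty)$ for some $\alpha\ge1$.
\end{enumerate}
In particular, $\dt$ is independent of the generators of $\A$ if and only if it is bounded on them, if and only if it never exceeds $1$.
\end{theorem}
\begin{proof}
If $d<\infty$, then (1) is the result of \cite{HLLS} quoted in the introduction. Let $d=\infty$. By Proposition \ref{lower}, $\D(\A)\subseteq[1,\infty)$. If (1) fails, some generating tuple $x'$ has $\dt(x')>1$.

For any generating tuple $x$ we have $\dt(x,x')\ge\dt(x')>1$. Proposition \ref{ivt} gives $[\dt(x),\dt(x,x')]\subseteq\D(\A)$, and Theorem \ref{enlarge} gives $[\dt(x,x'),\infty)\subseteq\D(\A)$. So (2) holds.
\end{proof}

Since $\dt\le1$ for generators of a nuclear MF algebra \cite[Corollary 4.1]{HLS}, we obtain the exact value for all such algebras.

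\begin{corollary}
If $\A$ is nuclear, then $\dt(x)=1-\frac1d$ for every generating tuple $x$.
\end{corollary}

\subsection{The left endpoint}

\begin{proposition}\label{brouwer}
If there is a surjective $*$-homomorphism $\pi:\A\to\mathcal C_p$, then $\dt(x)\ge p$ for every generating tuple $x$.
\end{proposition}
\begin{proof}
Put $y=\pi(x)$. Choose a tuple $g$ of self-adjoint polynomials with $g(y)$ within $\frac12$ of the canonical generators of $\mathcal C_p$. Let $B$ be the $\|\cdot\|$-unit ball of $(M_k^{sa})^p$. Then $f(a)=g(y(a))$ is continuous on $B$, and $\|f(a)-a\|\le\frac12$.

For $b\in\frac12B$, the map $a\mapsto b+a-f(a)$ sends $B$ into $B$. By Brouwer's theorem it has a fixed point, so $f(B)\supseteq\frac12B$. Since $g$ is Lipschitz uniformly in $k$, (C1) gives $\nu_\infty(y(B),\omega)\ge(C\omega)^{-pk^2}$. The set $y(B)$ consists of semi-microstates of $x$, so $\dt(x)\ge p$.
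\end{proof}

For a positive element $b$, write $d_\tau(b)=\lim_l\tau(b^{1/l})$. Following \cite{ELN}, $\A$ has \emph{strict comparison} if positive elements $b,b'$ of its stabilization satisfy $b\precsim b'$ whenever $d_\tau(b)<d_\tau(b')$ for all tracial states $\tau$. We use the following result of \cite[Sections 2 and 7]{ELN}, where $\tau$ is the unique trace of $\Z$.

\begin{quote}
\emph{Let $\A$ be a separable unital C$^*$-algebra with a tracial state and strict comparison, containing $\Z$ unitally. There are nonzero positive $b\in\Z$, with $d_\tau(b)$ arbitrarily small, such that $\overline{b\A b}$ is generated by seven self-adjoint elements.}
\end{quote}

(There $b$ is a cutdown of $\phi(e_{11})$ for an order zero map $\phi:M_N\to\Z$, with $N$ as large as we wish.)

\begin{theorem}\label{one}
Let $\A$ be a separable unital MF algebra with strict comparison that contains $\Z$ unitally. Then $\A$ is generated by three self-adjoint elements with $\dt=1$. Consequently $\D(\A)$ is $\{1\}$ or $[1,\infty)$.
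\end{theorem}
\begin{proof}
\emph{Step 1. For every nonzero positive $e\in\Z$ there is a self-adjoint $h\in\overline{e\A e}$ with $C^*(\Z,h)=\A$.}

Choose pairwise orthogonal nonzero positive $e_1,\dots,e_7\in\overline{e\Z e}$. Choose $b$ as above with $d_\tau(b)<\min d_\tau(e_i)$, and generators $h_1,\dots,h_7$ of $\overline{b\A b}$. The algebra $\Z$ has strict comparison and stable rank one \cite{Ro}. So by \cite{CEI} there are $v_i\in\Z$ with $v_i^*v_i=b$ and $v_iv_i^*\in\overline{e_i\Z e_i}$.

Put $h=\sum v_ih_iv_i^*$. Then $v_i^*hv_i=bh_ib$, so $C^*(\Z,h)$ contains each $h_i$ and hence $\overline{b\A b}$. Since $\Z$ is simple, $1=\sum z_j^*bz_j$ for finitely many $z_j\in\Z$. Multiplying any element of $\A$ by this sum on both sides shows that $\Z$ and $\overline{b\A b}$ generate $\A$.

\emph{Step 2. If $e\in\Z$ is positive and $h\in\overline{e\A e}$ is self-adjoint, then $\delta(h)\le4d_\tau(e)$.}

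Given $\omega$, choose a continuous $g:[0,\infty)\to[0,1]$ vanishing near $0$ with $\|h-g(e)hg(e)\|<\omega$. Choose another such function $g'$ with $g'g=g$. Let $\hat e\in\mathcal C_n$ be a positive lift of $e$, and let $\beta>d_\tau(e)$. Every limit trace of microstates restricts to $\tau$ on $\Z$. So for large $r$, every $a\in\Gamma_r(k)$ has $\tau_k(g'(\hat e(a)))\le\beta$. Then $g(\hat e(a))$ has rank at most $\beta k$.

A contraction of rank at most $\beta k$ is a product of two rectangular contractions, each with at most $\beta k^2$ complex entries. By (C1) and Lemma \ref{basic}(2), a lift of $h$ has $E\le4\beta|\log\omega|+C$ at scale $\omega$. This proves the claim.

\emph{Step 3. The construction.}

Let $c$ be a self-adjoint pair generating $\Z$ \cite{TW}. Fix pairwise orthogonal nonzero positive contractions $e_1,e_2,\dots$ in $\Z$, and a dense sequence $(a_l)$ in $\A$. By Step 1 choose self-adjoint $h_j\in\overline{e_j\A e_j}$ with $\|h_j\|\le2^{-j}$ and $C^*(\Z,h_j)=\A$.

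We choose closed balls $B_j$ in the self-adjoint part of $\overline{e_j\A e_j}$, with center $h_j$ and positive radius at most $2^{-j}$. We also choose maps
\[
G_j(y)=f_jp_j(c,y)f_j,
\]
with $f_j\in\overline{e_j\Z e_j}$ positive and $p_j$ a self-adjoint polynomial. We require that
\begin{enumerate}
\item[(a)] $\operatorname{dist}(a_l,C^*(\Z,y))<1/j$ for $l\le j$ and $y\in B_j$;
\item[(b)] $G_j(B_{j+1})\subseteq B_j$, and $G_i\circ\cdots\circ G_j(B_{j+1})$ has diameter at most $1/j$ for $i\le j$.
\end{enumerate}
Condition (a) holds for every small enough ball about $h_j$. Given $B_j$, we can choose $G_j$ with $G_j(h_{j+1})$ in the interior of $B_j$, because $(c,h_{j+1})$ generates $\A$. Then (b) holds for every small enough $B_{j+1}$.

By (b) and completeness there are $y_j\in B_j$ with $y_j=G_j(y_{j+1})$ for all $j$. Put $y=\sum y_j$. Since $y_j=\lim_le_j^{1/l}ye_j^{1/l}$, condition (a) shows that $(c,y)$ generates $\A$.

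Fix $j$, and put $y'=\sum_{i>j}y_i$. The triple $(c,y)$ is a polynomial in $c$, $f_1,\dots,f_j$, $y_{j+1}$ and $y'$. The tuple $(c,f_1,\dots,f_j)$ generates the nuclear algebra $\Z$, so its dimension is at most $1$ by \cite{HLS}. Apply Step 2 to $y_{j+1}$ and $y'$, with $e=\sum_{i>j}2^{-i}e_i$. Lemma \ref{basic} gives
\[
\dt(c,y)\le1+8\sum_{i>j}d_\tau(e_i).
\]
As $\sum_id_\tau(e_i)\le1$, we get $\dt(c,y)\le1$. Finally, $\Z$ embeds in $\A/\mathcal J_{MF}$, so $d=\infty$. The theorem follows from Proposition \ref{lower} and Theorem \ref{main}.
\end{proof}

\section{Free groups and free semicircular families}

In this section $p\ge2$, and $\mathcal S_p$ is the unital C$^*$-algebra generated by $p$ free standard semicircular elements.

\subsection{A word with nondegenerate derivative}
In the free group on $u,v$, with regular representation $\lambda$, put
\[
\gamma_j=uv^{L^j},\qquad h_j=\gamma_1\cdots\gamma_{j-1}\quad(1\le j\le L),\qquad W_L=\gamma_1\cdots\gamma_L .
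\]

\begin{lemma}\label{catalan}
As $L\to\infty$, the distribution of $L^{-1}|\sum_j\lambda(h_j)|^2$ converges weakly to the Marchenko--Pastur law of parameter $1$, which has no atom at $0$.
\end{lemma}
\begin{proof}
The $q$-th moment is $L^{-q}$ times the number of solutions of
\[
h_{j_1}^{-1}h_{j_2}\cdots h_{j_{2q-1}}^{-1}h_{j_{2q}}=e .
\]
If $L>q$, the exponent sum of $v$ shows that in a solution each index occurs equally often in odd and in even positions. So the indices are constant on the pairs of some pairing of odd with even positions. Discarding $O(L^{q-1})$ sequences, we may assume that the indices of different pairs differ by at least $3$.

If the pairing is noncrossing, the product is $e$. Otherwise, cancelling adjacent equal indices leaves a nonempty product of segments $h_i^{-1}h_j$ in which neighbouring indices differ by at least $3$. Each segment is a reduced product of at least three blocks $\gamma_l$, or of their inverses. Cancellation between two segments can occur only in an expression
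\[
\gamma_l\gamma_{l'}^{-1}=uv^{L^l-L^{l'}}u^{-1}\qquad\text{or}\qquad\gamma_l^{-1}\gamma_{l'}=v^{L^{l'}-L^l},
\]
with $l\ne l'$, and it stops there. The interior blocks survive, so the product is not $e$. Hence the moments converge to the Catalan numbers, which determine the stated law.
\end{proof}

\subsection{A small ball estimate}

\begin{lemma}\label{smallball}
For $0<\epsilon<\frac12$ there is $\theta\in(0,1)$ with the following property. Let $m,T\ge1$ be integers, $K\ge24/\theta$ and $\omega=K^{-T-1}$. There are positive words $w_1,\dots,w_m$ in $u,v$ and, for each $k$, Haar distributed random tuples $U,U'\in U(k)^p$ and an event $\mathcal G_k$, such that $\mathbb P(\mathcal G_k)\to1$, $\|U-U'\|\le\omega$ on $\mathcal G_k$, and
\[
\mathbb P\big(\mathcal G_k,\ \|\re w_l(U_1',U_2')-b_l\|_2\le\omega\text{ for all }l\ \big|\ U\big)\le\Big(\frac{24}{\theta K}\Big)^{(1-\epsilon)mTk^2}
\]
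for every $b\in(M_k^{sa})^m$.
\end{lemma}
\begin{proof}
Let $V=(V_1,V_2)$ be a Haar pair, and let $G$ be an independent GUE matrix with $\mathbb E\tau_k(G^2)=1$. As $k\to\infty$, $(V_1,V_2,G)$ converges in $*$-moments, in probability, to $(u,v,s)$ with $s$ a standard semicircular element free from $u,v$ \cite{V1}. Also $\|G\|\le3$ with probability tending to $1$. Below, ``likely'' means with probability tending to $1$ as $k\to\infty$, all other parameters being fixed.

\emph{Step 1. The derivative.} Evaluate $h_a$ and $W=W_L$ at $V$, and define an operator on $M_k^{sa}$ by
\[
\Lambda(H)=\re\Big(iL^{-1/2}\sum_{a=1}^Lh_aHh_a^*W\Big).
\]
Its complexification is the composition of $L^{-1/2}\sum_a\Ad h_a$ and $H\mapsto\frac i2(HW-W^*H)$. For a word $g$, the normalized trace of $\Ad g(V)$ is $|\tau_k(g(V))|^2$. So the singular value distribution of the first operator converges to that of $L^{-1/2}\sum\lambda(h_a)$. The second operator is normal, with eigenvalues $\frac i2(\mu'-\bar\mu)$ for pairs $\mu,\mu'$ of eigenvalues of $W$, and the spectral distribution of $W$ becomes uniform on the circle. By Lemma \ref{catalan} there are $\theta\in(0,1)$ and $L_0$, depending only on $\epsilon$, such that for $L\ge L_0$ it is likely that
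\begin{equation}\label{sv}
\Lambda\text{ has at most }\epsilon k^2\text{ singular values smaller than }\theta .
\end{equation}

Suppose \eqref{sv} holds. The inequality $\|\Lambda(G)-\xi\|_2\le8/K$ confines the projection of $G$ on a subspace of dimension $N\ge(1-\epsilon)k^2$ to a ball of radius $8/\theta K$. This projection has density at most $(k^2/2\pi)^{N/2}$, and the unit ball has volume at most $(2\pi e/N)^{N/2}$. Hence, for every $\xi$ independent of $G$ given $V$,
\begin{equation}\label{gauss}
\mathbb P\big(\|\Lambda(G)-\xi\|_2\le8/K\ \big|\ V,\xi\big)\le(24/\theta K)^{(1-\epsilon)k^2}.
\end{equation}

\emph{Step 2. The error of linearization.} Let $0<\eta\le1$ and $t=\eta/\sqrt L$. The elements $s_a=h_ash_a^*$ are free, and
\[
W_L(e^{its}u,v)=Z_LW_L(u,v),\qquad Z_a=e^{its_1}\cdots e^{its_a}.
\]
Since $\tau(Z_a)=\tau(e^{its})^a\ge1-at^2/2$, we have $\|Z_a-1\|_2\le\eta$. With $Z_0=1$, write
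\[
Z_L-1-it\sum_as_a=it\sum_a(Z_{a-1}-1)s_a+\sum_aZ_{a-1}(e^{its_a}-1-its_a).
\]
By freeness, the terms $(Z_{a-1}-1)s_a$ are orthogonal and have $2$-norm at most $\eta$. So the right side has $2$-norm at most $\eta^2+\eta^2\|s^2\|_2/2<2\eta^2$. Put $Y=\re W_L(V)$ and $Y'=\re W_L(e^{itG}V_1,V_2)$. It is therefore likely that
\begin{equation}\label{lin}
\|G\|\le3,\qquad\|Y'-Y\|_2\le2\eta,\qquad\|Y'-Y-\eta\Lambda(G)\|_2\le2\eta^2 .
\end{equation}

\emph{Step 3. Successive perturbations.} Choose $L_1,\dots,L_m\ge L_0$ recursively, with $w_l=W_{L_l}$, so that
\[
3/\sqrt{L_l}\le\frac{\omega}{m\max\{1,|w_1|,\dots,|w_{l-1}|\}},
\]
where $|w|$ is the word length. Start from a Haar tuple $U$, and run through the pairs $(l,j)$, $1\le l\le m$, $1\le j\le T$, in lexicographic order. At step $(l,j)$ multiply the first unitary on the left by $\exp(iK^{-j}G_{l,j}/\sqrt{L_l})$, where $G_{l,j}$ is a new independent GUE matrix. Every intermediate tuple is Haar distributed. Let $U'$ be the last one.

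Let $\mathcal G_k$ be the likely event that \eqref{sv} and \eqref{lin} hold at every step, with $L=L_l$ and $\eta=K^{-j}$. On $\mathcal G_k$ we have $\|U-U'\|\le\omega$, and the steps after $(l,T)$ change $w_l$ by at most $\omega$ in norm.

Let $Y_{l,j-1}$ and $Y_{l,j}$ be the values of $\re w_l$ before and after step $(l,j)$, and let $\Lambda_{l,j}$ be the operator $\Lambda$ at that step. On the event in the statement, \eqref{lin} gives
\[
\|Y_{l,j}-b_l\|_2\le\sum_{i>j}2K^{-i}+2\omega\le6K^{-j-1},
\]
and then
\[
\|\Lambda_{l,j}(G_{l,j})-K^j(b_l-Y_{l,j-1})\|_2\le6/K+2K^{-j}\le8/K .
\]
Both $\Lambda_{l,j}$ and $Y_{l,j-1}$ are determined before $G_{l,j}$ is drawn. Applying \eqref{gauss} conditionally at each of the $mT$ steps proves the lemma.
\end{proof}

\subsection{The values in some unital C$^*$-algebras}
The algebras $C^*(F_p)$ and $\mathcal C_p$ are residually finite dimensional, hence MF. The algebras $C_r^*(F_p)$ and $\mathcal S_p$ are MF by \cite{HT}. The standard generators of the group algebras are the real and imaginary parts of the $p$ canonical unitaries.

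\begin{theorem}\label{sharp}
Let $\A$ be $C^*(F_p)$, $C^*_r(F_p)$, $\mathcal C_p$ or $\mathcal S_p$, with its standard generators $x$. For every $m\ge1$, the values of $\dt(x,y)$ on self-adjoint $m$-tuples $y$ in $\A$ are exactly the numbers in $[p,p+m]$. The value $p+m$ is taken on a residual set.
\end{theorem}
\begin{proof}
We have $\dt(x)\le p$. For $\mathcal C_p$ and $\mathcal S_p$ this is trivial. For the group algebras it follows from (C3), since the microstates are close to tuples coming from $U(k)^p$. By Proposition \ref{ivt} and Lemma \ref{basic}(4), it suffices to prove that $\sigma_m(x)\ge p+m$. Passing to a quotient as in Section \ref{micro}, we may assume that $\A$ is $C^*_r(F_p)$ or $\mathcal S_p$. Scale $x$ to have norm $\frac12$.

For $U\in U(k)^p$ define a tuple $a(U)$ as follows. In the group case, $a(U)=\frac12(\re U,\im U)$. In the semicircular case, $a_j(U)=F^{-1}(\arg U_j/2\pi)$. Here $F$ is the distribution function of $x_j$, inverted on $[-\frac12,\frac12]$, and $\arg$ takes values in $[0,2\pi)$.

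By strong asymptotic freeness of independent unitarily invariant matrices \cite{CM}, a Haar tuple $U$ satisfies $a(U)\in\Gamma_r(k)$ with probability tending to $1$. There are also $\tilde u_j\in\mathcal C_n$ with $\tilde u_j(a(U))=U_j$, namely $2(X_j+iX_{p+j})$ in the first case and $\exp(2\pi iF(X_j))$ in the second. They are $\|\cdot\|_2$-Lipschitz functions of the tuple, by (C4).

Apply Lemma \ref{smallball}. Let $z_l\in\mathcal C_n$ be $\re w_l(\tilde u_1,\tilde u_2)$, truncated to $[-1,1]$ by functional calculus. Then $z_l(a(U'))=\re w_l(U_1',U_2')$.

Fix a $\|\cdot\|$-ball of radius $\omega$. If $\mathcal G_k$ holds and $(X,z)(a(U'))$ lies in this ball, then $U'$, and hence $U$, lies in a fixed $\|\cdot\|_2$-ball of radius $C\omega$. By (C3) and Lemma \ref{smallball}, the probability of this is at most
\[
(C\omega)^{pk^2}(24/\theta K)^{(1-\epsilon)mTk^2}.
\]
For large $k$, the probability that $\mathcal G_k$ holds and $a(U')\in\Gamma_r(k)$ is at least $\frac12$. Consequently
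\[
E((X,z);\omega)\ge p|\log\omega|+(1-\epsilon)mT\log K-C,
\]
with $C$ independent of $K$. Letting $K\to\infty$ gives $\sigma_m(x)\ge p+(1-\epsilon)mT/(T+1)$. Now let $T\to\infty$ and $\epsilon\to0$.
\end{proof}

\begin{theorem}\label{values}
For $p\ge2$,
\[
\D(C^*(F_p))=\D(\mathcal C_p)=[p,\infty),\qquad\D(C^*_r(F_p))=\D(\mathcal S_p)=[1,\infty).
\]
The values on generating $n$-tuples form the interval $[p,n]$ in $\mathcal C_p$ for $n\ge p$, and the interval $[1,n]$ in $\mathcal S_p$ for $n\ge p+3$.
\end{theorem}
\begin{proof}
The map sending the canonical unitaries to $e^{iX_j}$ makes $\mathcal C_p$ a quotient of $C^*(F_p)$. So the assertions about these two algebras follow from Proposition \ref{brouwer} and Theorem \ref{sharp}.

The algebras $C_r^*(F_p)$ and $\mathcal S_p$ are simple and have strict comparison \cite{AGKP,HKR}. Hence they contain $\Z$ unitally \cite[Section 1]{ELN}. Theorems \ref{one} and \ref{sharp} show that their set of values is $[1,\infty)$.

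Finally, adjoin the $p$ semicircular elements to a generating triple of $\mathcal S_p$ of dimension $1$. The result has dimension at least $p$. By Proposition \ref{ivt}, every value in $[1,p]$ occurs with $p+3$ generators, and so with any larger number. Theorem \ref{sharp} supplies the values in $[p,n]$.
\end{proof}

\section{Topological free entropy dimension and free dimension capacity}

The free dimension capacity of a generating tuple $\xi$ is $\kappa\delta(\xi)=\sup_\tau\delta_0(\xi;\tau)$, where $\tau$ ranges over the tracial states \cite{Voi}. By \cite[Theorem 5.1]{HS}, $\dt(\xi)\le\kappa\delta(\xi)$ when the trace is unique.

\begin{theorem}\label{capacity}
Let $\Omega=\{0\}\cup\{1/j:j\ge2\}$. For every $m\ge1$, the MF algebra $C(\Omega,\mathcal S_2)$ has a self-adjoint generating tuple $\xi$ with
\[
\kappa\delta(\xi)\le2\qquad\text{and}\qquad\dt(\xi)\ge m+2 .
\]
\end{theorem}
\begin{proof}
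The algebra is MF, as one sees by taking direct sums of microstates of its fibers. Let $x=(x_1,x_2)$ be the scaled standard generators of $\mathcal S_2$. By Theorem \ref{sharp} and statement ($*$) in the proof of Proposition \ref{ivt}, there are polynomial $m$-tuples $z_j$ and scales $\omega_j\to0$ with
\[
\|z_j\|\le1/j,\qquad\varphi(z_j;\omega_j)>m+2-1/j .
\]
Put $h(t)=t$, $y(1/j)=z_j(x)$ and $y(0)=0$, and regard $x$ as a constant function. Then $\xi=(h,x,y)$ generates $C(\Omega,\mathcal S_2)$. Good microstates $a$ of $x$ give semi-microstates $(1/j,a,z_j(a))$ of $\xi$. Using these at the scale $\omega_j$ gives $\dt(\xi)\ge m+2$.

Now fix a tracial state $\tau$. Let $e_j$ be the central projection at the point $1/j$. For $N\ge2$, write $y=\sum_{j\le N}e_jz_j(x)+y'$. In the GNS algebra, $y'$ is supported under a projection of trace $\beta_N=\sum_{j>N}\tau(e_j)$, and $\beta_N\to0$.

We use standard properties of $\delta_0$ \cite{V3,V4,J2}. It is subadditive, depends only on the generated $*$-algebra, and does not decrease when elements of the generated von Neumann algebra are adjoined. It is at most $1$ on commuting tuples, and at most $2\beta$ on a self-adjoint element whose support has trace at most $\beta$. Hence
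\[
\delta_0(\xi;\tau)\le\delta_0(h,e_2,\dots,e_N,x_1;\tau)+\delta_0(x_2;\tau)+\delta_0(y';\tau)\le2+2m\beta_N .
\]
Letting $N\to\infty$ gives $\kappa\delta(\xi)\le2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGKP} T. Amrutam, D. Gao, S. Kunnawalkam Elayavalli and G. Patchell, \emph{Strict comparison in reduced group C$^*$-algebras}, Invent. Math. (2025).
\bibitem{CM} B. Collins and C. Male, \emph{The strong asymptotic freeness of Haar and deterministic matrices}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 147--163.
\bibitem{CEI} K. Coward, G. Elliott and C. Ivanescu, \emph{The Cuntz semigroup as an invariant for C$^*$-algebras}, J. Reine Angew. Math. 623 (2008), 161--193.
\bibitem{ELN} G. Elliott, C. G. Li and Z. Niu, \emph{On the generators of separable unital C$^*$-algebras}, arXiv:2610.17411.
\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen, \emph{A new application of random matrices: $\mathrm{Ext}(C^*_{red}(F_2))$ is not a group}, Ann. of Math. 162 (2005), 711--775.
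\bibitem{HLLS} D. Hadwin, Q. Li, W. Li and J. Shen, \emph{MF-traces and a lower bound for the topological free entropy dimension in unital C$^*$-algebras}, arXiv:1109.0673.
\bibitem{HLS} D. Hadwin, Q. Li and J. Shen, \emph{Topological free entropy dimensions in nuclear C$^*$-algebras and in full free products of unital C$^*$-algebras}, arXiv:0802.0281.
\bibitem{HS} D. Hadwin and J. Shen, \emph{Topological free entropy dimension in unital C$^*$-algebras}, arXiv:0704.0667.
\bibitem{HKR} B. Hayes, S. Kunnawalkam Elayavalli and L. Robert, \emph{Selfless reduced free product C$^*$-algebras}, preprint, 2025.
\bibitem{HoSh} M. Hochman and P. Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. 175 (2012), 1001--1059.
\bibitem{J1} K. Jung, \emph{A free entropy dimension lemma}, Pacific J. Math. 211 (2003), 265--271.
\bibitem{J2} K. Jung, \emph{The free entropy dimension of hyperfinite von Neumann algebras}, Trans. Amer. Math. Soc. 355 (2003), 5053--5089.
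\bibitem{J3} K. Jung, \emph{The rank theorem and $L^2$-invariants in free entropy: global upper bounds}, arXiv:1602.04726.
\bibitem{Li} Q. Li, \emph{Some results on inner quasidiagonal C$^*$-algebras}, arXiv:1911.10495.
\bibitem{LW} E. Lindenstrauss and B. Weiss, \emph{Mean topological dimension}, Israel J. Math. 115 (2000), 1--24.
\bibitem{NP} A. Naor and Y. Peres, \emph{Embeddings of discrete groups and the speed of random walks}, Int. Math. Res. Not. (2008).
\bibitem{OA} OpenAI, \emph{An isomorphism of the free group factors}, preprint, 2026, github.com/openai/math.
\bibitem{Ro} M. R{\o}rdam, \emph{The stable and the real rank of $\Z$-absorbing C$^*$-algebras}, Internat. J. Math. 15 (2004), 1065--1084.
\bibitem{Sz} S. Szarek, \emph{Metric entropy of homogeneous spaces}, Banach Center Publ. 43 (1998), 395--410.
\bibitem{TW} H. Thiel and W. Winter, \emph{The generator problem for $\Z$-stable C$^*$-algebras}, Trans. Amer. Math. Soc. 366 (2014), 2327--2343.
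\bibitem{V1} D. Voiculescu, \emph{Limit laws for random matrices and free products}, Invent. Math. 104 (1991), 201--220.
\bibitem{V3} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory III}, Geom. Funct. Anal. 6 (1996), 172--199.
\bibitem{V4} D. Voiculescu, \emph{A strengthened asymptotic freeness result for random matrices with applications to free entropy}, Int. Math. Res. Not. (1998), 41--63.
\bibitem{Voi} D. Voiculescu, \emph{The topological version of free entropy}, Lett. Math. Phys. 62 (2002), 71--82.
\end{thebibliography}

\end{document}
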